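\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{cite}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rleq}{\trianglelefteq}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the characterisation of conditional entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

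\begin{abstract}
A conditional entropy is an additive measure of uncertainty that ignores the
labels of outcomes and cannot decrease when side information is processed.
Rubboli, Haapasalo and Tomamichel showed that every conditional entropy is a
mixture of exponential averages of R\'enyi entropies, and found the exact range
of the parameters. Their proof uses a large-sample comparison theorem for
preordered semirings, and second-derivative calculations in growing dimension.
We give a short, self-contained proof of the full theorem that needs neither.
The Hahn--Banach theorem shows that an extreme entropy of a direct sum depends
only on the weights and the entropies of the summands, and the gambler's ruin
identifies this dependence as an exponential mean. The same two steps cover
entropies without side information. The parameter range follows from
Minkowski's inequality and three explicit tests.
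\end{abstract}

\section{Introduction}
\label{sec:intro}

The basic additive measures of uncertainty of a probability vector $p$ are the
R\'enyi entropies\footnote{Logarithms are binary. Another base multiplies all
entropies by one constant and leaves their parameters unchanged.}
\begin{equation}
 H_\alpha(p):=\frac1{1-\alpha}\log\sum_{i:\,p_i>0}p_i^\alpha,
 \qquad \alpha\in[0,+\infty],
\end{equation}
where the orders $1$ and $+\infty$ are defined by continuity.
R\'enyi~\cite{renyi} arrived at them by postulating that the entropy of a whole
is a generalised mean of the entropies of its parts. If one asks instead for
monotonicity under random permutations, the solutions are the mixtures
\begin{equation}
 h_\tau(p):=\int_{[0,+\infty]}H_\alpha(p)\,\dd\tau(\alpha),
\end{equation}
with $\tau$ a Borel probability measure. This follows from a theorem of Mu
\emph{et al.}~\cite{mpst} combined with~\cite{gourtom}, or from Jensen's
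criterion for the majorization of tensor powers~\cite{jensen}.

Rubboli, Haapasalo and Tomamichel~\cite{rht} solved the corresponding problem
for an observer who holds side information $Y$ about $X$. Their axioms, which
build on~\cite{gourcond}, are as follows.

\begin{definition}[Conditional entropy]
\label{def:cond}
A conditional entropy assigns a number $\HH(P)=\HH(X|Y)_P\geq0$ to each joint
distribution $P$ on a product of two finite alphabets, subject to five rules.
\begin{enumerate}
\item \textbf{Embedding.} The value is unchanged if either alphabet is enlarged
by outcomes of probability zero.
\item \textbf{Conditional permutations.} The value is unchanged if $X$ is
permuted by a permutation that depends on $Y$.
\item\label{ax:mono} \textbf{Monotonicity.} If $Q(x,y')=\sum_yP(x,y)W(y'|y)$
for a stochastic map $W$, then $\HH(P)\leq\HH(Q)$.
\item \textbf{Additivity.} $\HH(P\otimes Q)=\HH(P)+\HH(Q)$.
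\item \textbf{Normalization.} A fair bit with trivial side information has
value $1$.
\end{enumerate}
\end{definition}

Their main result~\cite[Theorem~VII.1]{rht} says that every conditional entropy
is a mixture of the quantities
\begin{equation}
\label{eq:family}
 H_{t,\tau}(P):=\frac1t\log\sum_{y:\,P_Y(y)>0}P_Y(y)\,2^{\,t\,h_\tau(P_{X|y})},
 \qquad t\in[-\infty,+\infty],
\end{equation}
read as limits for $t=0,\pm\infty$, where $(t,\tau)$ runs over an explicit set
(Definition~\ref{def:D} below). The proof in~\cite{rht}, which is the only one
we know of, first establishes when many copies of one joint distribution can be
converted into many copies of another. That step rests on Fritz's
Vergleichsstellensatz~\cite[Theorem~8.6]{fritz} and on the unconditional
theorem, and it requires a classification of four kinds of semiring
homomorphisms and of derivations. The mixture is then produced by the method
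of~\cite{mpst,haapasalo}. The restrictions on $(t,\tau)$ come from limits of
second derivatives, whose details occupy a companion note.

In this work, we prove the same theorem (Theorem~\ref{th:main}) by looking
directly at the extreme points of the convex set of conditional entropies. The
main observation is that \emph{an extreme point automatically satisfies
R\'enyi's mean-value postulate}. Two short lemmas lead to this. Applied without
side information, they give the inner integral in~\eqref{eq:family}, so the
unconditional theorem is proved along the way. Applied with side information,
they give the outer mean. No convertibility theorem is used, and all the results
we quote are textbook facts.

Section~\ref{sec:extreme} proves the two lemmas, and Section~\ref{sec:entropies}
applies them to unconditional entropies. The parameter range is determined in
Sections~\ref{sec:sufficient} and~\ref{sec:necessary}.
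Section~\ref{sec:conditional} completes the proof and describes where its ideas
come from.

\section{Extreme points and exponential means}
\label{sec:extreme}

In this section, we treat entropies with and without side information together.
After fixing notation, we show that extreme points have a substitution property,
and that this property forces an exponential mean.

\subsection{Background}

For a probability vector $w$ and a real vector $a$, the exponential mean of order
$t$ is
\begin{equation}
 M_t(w;a):=\frac1t\log\sum_iw_i2^{ta_i}.
\end{equation}
Indices of weight zero are always omitted. For $t=-\infty$, $0$ and $+\infty$,
the mean is $\min_ia_i$, $\sum_iw_ia_i$ and $\max_ia_i$, respectively. It depends
only on the law $\mu=\sum_iw_i\delta_{a_i}$, and we also write $M_t(\mu)$. It is
nondecreasing in $a$, commutes with adding a constant to $a$, and is additive on
sums of independent random variables. As a function of $t\in[-\infty,+\infty]$ it
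is continuous, and it is strictly increasing unless $a$ is constant. It can be
computed in stages:
\begin{equation}
\label{eq:stages}
 M_t\Big(\sum_iw_i\mu_i\Big)=M_t\big(w;(M_t(\mu_i))_i\big).
\end{equation}
In this notation,
\begin{equation}
\label{eq:as-means}
 H_\alpha(p)=M_{1-\alpha}(p;-\log p),\qquad
 H_{t,\tau}(P)=M_t\big(P_Y;(h_\tau(P_{X|y}))_y\big).
\end{equation}

We use the following three standard theorems.
\begin{itemize}
\item \emph{Hahn--Banach.} Let $\rho$ be a real function on an abelian group
$\Gamma$ with $\rho(fg)\leq\rho(f)+\rho(g)$ and $\rho(f^n)=n\rho(f)$ for
$n\geq1$. For each $g\in\Gamma$ there is a homomorphism $\ell:\Gamma\to\R$ with
$\ell\leq\rho$ and $\ell(g)=\rho(g)$. (The function $\rho$ induces a sublinear
function on the rational vector space $\Gamma\otimes\Q$, where the usual
proof~\cite[Ch.~3]{rudin} applies unchanged.)
\item \emph{Krein--Milman}~\cite[Ch.~3]{rudin}. A compact convex set in a
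Hausdorff locally convex space is the closed convex hull of its extreme points.
\item \emph{Majorization criterion}~\cite[Ch.~2]{moa}. For probability vectors
$p,q\in\R^d$, the vector $q$ is a convex combination of permutations of $p$ if
and only if, for each $k<d$, the sum of the $k$ largest entries of $q$ is at most
that of $p$.
\end{itemize}

\subsection{Definition of the two settings}

Let $\cP$ be one of the following two sets, whose elements are taken up to
relabeling and up to outcomes of probability zero. Each has a preorder $\rleq$
and, for every probability vector $w$, a weighted sum $\bigoplus_iw_iP_i$.
\begin{enumerate}
\item[(U)] \textbf{Finite probability vectors.} Here $P\rleq Q$ means that, after
padding with zeros, $Q$ is a convex combination of permutations of $P$. The
weighted sum is the concatenation of the vectors $w_iP_i$.
\item[(C)] \textbf{Finite joint distributions,} written as matrices with columns
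indexed by $y$. Here $P\rleq Q$ means that $Q$ is reached from $P$ by finitely
many embeddings, conditional permutations and stochastic maps on $Y$. The
weighted sum is the block-diagonal matrix with blocks $w_iP_i$.
\end{enumerate}
We abbreviate $P\otimes Q$ to $PQ$. We write $u_N$ for the uniform distribution
on $N$ points, with trivial side information, and set $1:=u_1$ and $u:=u_2$. In
both settings the following hold.
\begin{enumerate}
\item[(P1)] The product is commutative and associative with unit $1$, and
\[
 \Big(\bigoplus_iw_iP_i\Big)\Big(\bigoplus_jv_jQ_j\Big)
 =\bigoplus_{i,j}w_iv_j\,P_iQ_j .
\]
\item[(P2)] If $P\rleq Q$, then $PR\rleq QR$. If $P_i\rleq Q_i$ for all $i$, then
$\bigoplus_iw_iP_i\rleq\bigoplus_iw_iQ_i$.
\item[(P3)] If $X$ has at most $N$ outcomes, then $1\rleq P\rleq u_N$.
\end{enumerate}
Property (P1) is immediate, and for (P2) one acts on one factor or one block at a
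time. A random permutation of $X$ is also available in (C): adjoin its label to
$Y$, apply it, and discard the label. Thus $P\rleq u_N$ follows by permuting $X$
uniformly at random and discarding $Y$. The relation $1\rleq P$ is clear in (U).
In (C), generate a pair $(x,y)$ with law $P$ as side information, move $X$ to $x$
by a conditional permutation, and discard the copy of $x$.

Let $K$ be the set of functions $h:\cP\to\R$ that are monotone for $\rleq$ and
satisfy $h(PQ)=h(P)+h(Q)$ and $h(u)=1$. In (U) we call them entropies. In (C)
they are exactly the conditional entropies. If $2^k\leq N^n\leq2^{k+1}$, then
(P3) gives $k\leq nh(u_N)\leq k+1$. Letting $n\to\infty$, we find
\begin{equation}
\label{eq:uniform}
 h(u_N)=\log N .
\end{equation}
Hence $0\leq h(P)\leq\log N$ in the situation of (P3). By Tychonoff's theorem,
the convex set $K$ is compact for pointwise convergence. We use this as follows.

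\begin{lemma}
\label{lem:KM}
Let $\Theta$ be a compact metrizable space, and let $(f_\theta)_{\theta\in\Theta}$
be real functions on $\cP$ such that $\theta\mapsto f_\theta(P)$ is continuous for
each $P$. If every extreme point of $K$ is some $f_\theta$, then every $h\in K$
equals $\int f_\theta\,\dd\nu(\theta)$ for a Borel probability measure $\nu$ on
$\Theta$.
\end{lemma}
\begin{proof}
The probability measures on $\Theta$ form a weakly compact set. The integrals
therefore form a compact convex set of functions. It contains the extreme points
of $K$, and hence all of $K$ by the Krein--Milman theorem.
\end{proof}

\subsection{The substitution property}

The next lemma is the only place where extremality is used.

\begin{lemma}[Substitution]
\label{lem:subst}
In either setting, every extreme point $h$ of $K$ satisfies
\begin{equation}
 \min_i\big(h(P_i)-h(Q_i)\big)\leq
 h\Big(\bigoplus_{i=1}^mw_iP_i\Big)-h\Big(\bigoplus_{i=1}^mw_iQ_i\Big)
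 \leq\max_i\big(h(P_i)-h(Q_i)\big).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the upper bound. Let $G$ be the abelian group
of formal fractions $P/Q$, where $P/Q=P'/Q'$ if $PQ'R=P'QR$ for some $R\in\cP$.
Likewise, put $P/Q\rleq P'/Q'$ if $PQ'R\rleq P'QR$ for some $R$. This is a
preorder compatible with multiplication, and by (P3) each element of $G$ lies
between $u^{-k}$ and $u^k$ for some $k$. The rule $h(P/Q)=h(P)-h(Q)$ makes $h$ a
monotone homomorphism on $G$. For $f\in G^m$ define
\begin{equation}
 \rho(f):=\inf\Big\{\frac{h(a)}n\ :\ n\geq1,\ a\in G,\
 f_i^n\rleq a\text{ for all }i\Big\},
\end{equation}
and let $g_i:=P_i/Q_i$. We show that $\rho(g)$ lies between the two sides of the
desired inequality.

\medskip
\noindent\textbf{Step 1: Extremality.}
We have $\max_ih(f_i)\leq\rho(f)<\infty$. If $f_i^n\rleq a$ and
$(f'_i)^{n'}\rleq a'$, then $(f_if'_i)^{nn'}\rleq a^{n'}(a')^n$, so $\rho$ is
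subadditive. The definition also gives $k\rho(f)\leq\rho(f^k)$, and hence
$\rho(f^k)=k\rho(f)$. By the Hahn--Banach theorem there are homomorphisms
$\ell_1,\dots,\ell_m:G\to\R$ such that
\begin{equation}
 \sum_i\ell_i(f_i)\leq\rho(f)\quad\text{for all }f\in G^m,
 \qquad\text{with equality for }f=g.
\end{equation}
If $f_i\rleq1$ and the other entries of $f$ equal $1$, then
$\ell_i(f_i)\leq\rho(f)\leq0$. So each $\ell_i$ is monotone. Taking
$f=(a,\dots,a)$ and its inverse shows that $\sum_i\ell_i=h$. The numbers
$c_i:=\ell_i(u)$ are thus nonnegative and sum to one. If $c_i=0$, then $\ell_i=0$
by monotonicity. Otherwise $\ell_i/c_i$ defines an element of $K$. Since $h$ is
extreme, $\ell_i=c_ih$ for all $i$, and therefore
\begin{equation}
 \rho(g)=\sum_ic_ih(g_i)\leq\max_i\big(h(P_i)-h(Q_i)\big).
\end{equation}

\medskip
\noindent\textbf{Step 2: Multinomial expansion.}
Put $P=\bigoplus_iw_iP_i$ and $Q=\bigoplus_iw_iQ_i$, and suppose that
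$g_i^n\rleq a$ for all $i$. Let $N=jn$ with $j\geq1$. If $g_i$ occurs $nq_i+r_i$
times in a product $g_{i_1}\cdots g_{i_N}$, where $0\leq r_i<n$, then
\begin{equation}
 g_{i_1}\cdots g_{i_N}\rleq a^{\sum_iq_i}\prod_ig_i^{r_i}
 =a^j\Big(a^{-\frac1n\sum_ir_i}\prod_ig_i^{r_i}\Big)\rleq a^ju^k .
\end{equation}
Here $k$ can be chosen independently of $j$ and of the indices, because the
bracket takes only finitely many values. Write $a^ju^k=A/B$ with $A,B\in\cP$.
Then
\begin{equation}
 P_{i_1}\cdots P_{i_N}BR\rleq Q_{i_1}\cdots Q_{i_N}AR
\end{equation}
for some $R$. One $R$ serves all $m^N$ index sequences, namely the product of the
individual ones. We sum these relations with weights $w_{i_1}\cdots w_{i_N}$. By
(P1) and (P2) the result is $P^NBR\rleq Q^NAR$, so that
\begin{equation}
 jn\big(h(P)-h(Q)\big)\leq jh(a)+k.
\end{equation}
Letting $j\to\infty$ and taking the infimum over $(n,a)$ gives
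$h(P)-h(Q)\leq\rho(g)$.
\end{proof}

\subsection{From substitution to exponential means}

Let $\F$ be $\Q$ or $\R$, and let $\cL_\F$ be the set of finitely supported laws
on $\{0,1,2,\dots\}$ whose probabilities lie in $\F$. The next lemma assumes
neither continuity nor strict monotonicity. Its bounded error will later be
removed by additivity.

\begin{lemma}[Exponential means]
\label{lem:mean}
Suppose that $M:\cL_\F\to\R$ has the following properties.
\begin{enumerate}[(i)]
\item $M(\delta_0)=0$, and shifting a law one step to the right increases $M$ by
$1$.
\item If $M(\mu_i)\leq M(\nu_i)$ for all $i$, then
$M(\sum_iw_i\mu_i)\leq M(\sum_iw_i\nu_i)$ for every probability vector $w$ with
entries in $\F$.
\end{enumerate}
Then there is $t\in[-\infty,+\infty]$ such that $|M(\mu)-M_t(\mu)|\leq1$ for all
$\mu\in\cL_\F$.
\end{lemma}

\begin{proof}
The idea is to find a random walk that $M$ regards as fair, and to run it until
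all the mass sits on two points.

\medskip
\noindent\textbf{Step 1: The choice of $t$.}
Let $\Lambda_+$ and $\Lambda_-$ be the sets of $\lambda\in\F\cap[0,1]$ for which
$M((1-\lambda)\delta_0+\lambda\delta_2)$ is at least $1$ and at most $1$,
respectively. Then $1\in\Lambda_+$ and $0\in\Lambda_-$, and the closures of the
two sets cover $[0,1]$. By connectedness, the closures share a point $\lambda_*$.
Define $t\in[-\infty,+\infty]$ by $2^t=(1-\lambda_*)/\lambda_*$.

\medskip
\noindent\textbf{Step 2: The gambler's ruin.}
Fix $\mu\in\cL_\F$, and let $A$ and $B$ be the least and greatest points of its
support. Since $M(\delta_k)=k$, we may assume $A<B$. From now on, all laws are
elements of $\cL_\F$ supported in $[A,B]$. By (ii), their $M$-values lie in
$[A,B]$.

Consider the walk that steps up with probability $\lambda$, steps down with
probability $1-\lambda$, and is absorbed at $A$ and $B$. If it starts with law
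$\nu$, let $T_\lambda\nu$ be its law after one step, and let $U_\lambda(\nu)$ be
the probability that it ends at $B$. Absorption is almost sure, and
$U_\lambda(\nu)$ is continuous in $\lambda\in[0,1]$. Applying (i) and (ii) to the
decomposition of $\nu$ into point masses gives $M(T_\lambda\nu)\geq M(\nu)$ for
$\lambda\in\Lambda_+$, and $M(T_\lambda\nu)\leq M(\nu)$ for
$\lambda\in\Lambda_-$. With $U:=U_{\lambda_*}$, we claim that
\begin{equation}
\label{eq:ruin}
 U(\nu)<U(\nu')\quad\Longrightarrow\quad M(\nu)\leq M(\nu').
\end{equation}
Indeed, choose $w\in\F$ and $\lambda_\pm\in\Lambda_\pm$ with
$U_{\lambda_+}(\nu)<w<U_{\lambda_-}(\nu')$. For large $n$, the law
$T_{\lambda_+}^n\nu$ has mass more than $1-w$ at $A$, and $T_{\lambda_-}^n\nu'$
has mass more than $w$ at $B$. So there are laws $\xi,\xi'$ with
\begin{equation}
 T_{\lambda_+}^n\nu=(1-w)\delta_A+w\xi,\qquad
 T_{\lambda_-}^n\nu'=(1-w)\xi'+w\delta_B .
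\end{equation}
Comparing these mixtures by (ii) gives
$M(\nu)\leq M(T_{\lambda_+}^n\nu)\leq M(T_{\lambda_-}^n\nu')\leq M(\nu')$.

\medskip
\noindent\textbf{Step 3: Comparison with point masses.}
For finite $t$, the ruin formula~\cite[Ch.~XIV]{feller} reads
\begin{equation}
 U(\nu)=\frac{2^{tM_t(\nu)}-2^{tA}}{2^{tB}-2^{tA}}\quad(t\neq0),\qquad
 U(\nu)=\frac{M_0(\nu)-A}{B-A}\quad(t=0).
\end{equation}
Thus $U$ is a strictly increasing function of $M_t$. Let $k$ and $k'$ be the
integers closest to $M_t(\mu)$ with $k<M_t(\mu)<k'$. They lie in $[A,B]$,
and~\eqref{eq:ruin} gives $k\leq M(\mu)\leq k'$, as required.

If $t=+\infty$, the walk only steps down. Then $U(\delta_{B-1})=0<U(\mu)$, so
$B-1\leq M(\mu)\leq B=M_t(\mu)$. If $t=-\infty$, it only steps up. Then
$U(\mu)<1=U(\delta_{A+1})$, so $M_t(\mu)=A\leq M(\mu)\leq A+1$.
\end{proof}

\section{The set of entropies}
\label{sec:entropies}

In this section, we work in setting (U) and recover the known description of
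unconditional entropies~\cite{mpst,gourtom} from the preceding lemmas.

\begin{proposition}[General form of entropies]
\label{prop:entropies}
Every entropy equals $h_\tau$ for some Borel probability measure $\tau$ on
$[0,+\infty]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:KM}, it suffices to show that an extreme entropy $h$ is a
R\'enyi entropy.

\medskip
\noindent\textbf{Step 1: The mean.}
Write $\mu\in\cL_\Q$ as $\frac1N\sum_{j=1}^N\delta_{k_j}$, and set
\begin{equation}
 P_{\mu,N}:=\bigoplus_{j=1}^N\frac1N\,u^{k_j},\qquad
 M(\mu):=h(P_{\mu,N})-\log N .
\end{equation}
Since $P_{\mu,rN}=u_rP_{\mu,N}$, equation~\eqref{eq:uniform} shows that $M(\mu)$
does not depend on $N$. Shifting $\mu$ multiplies $P_{\mu,N}$ by $u$, which gives
property (i) of Lemma~\ref{lem:mean}. For (ii), we may repeat terms so that there
are $m$ equal weights, and use one denominator $N$ for all the laws involved. The
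mixture $\mu=\frac1m\sum_i\mu_i$ then has
$P_{\mu,mN}=\bigoplus_i\frac1mP_{\mu_i,N}$, so (ii) follows from
Lemma~\ref{lem:subst}. Let $t$ be the order given by Lemma~\ref{lem:mean}.

\medskip
\noindent\textbf{Step 2: Rational vectors.}
Let $p$ have positive rational entries $p_i=n_i/N$. Put
$k_i=\lceil-\log p_i\rceil$ and $\mu=\sum_ip_i\delta_{k_i}$. Then
\begin{equation}
 p=\bigoplus_ip_i\,1,\qquad P_{\mu,N}=\bigoplus_ip_i\,u_{n_i}u^{k_i},\qquad
 h(u_{n_i}u^{k_i})-\log N=k_i+\log p_i\in[0,1].
\end{equation}
Lemma~\ref{lem:subst} gives $M(\mu)-h(p)\in[0,1]$. We also have
$M_t(\mu)-M_t(p;-\log p)\in[0,1]$, and hence
\begin{equation}
 |h(p)-M_t(p;-\log p)|\leq2 .
\end{equation}
Both terms are additive in $p$. Applying the bound to $p^{\otimes n}$ and letting
$n\to\infty$ shows that they are equal. For $p=(1/3,2/3)$ we have
$h(p)\leq1=M_1(p;-\log p)$, so $t\leq1$. By~\eqref{eq:as-means}, $h=H_\alpha$ on
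rational vectors, where $\alpha=1-t\in[0,+\infty]$.

\medskip
\noindent\textbf{Step 3: All vectors.}
Let $p\neq u_d$ have $d$ entries, all positive, and put
$p^\pm=p\pm\varepsilon(p-u_d)$ for small $\varepsilon>0$. For $1\leq k<d$, the sum
of the $k$ largest entries is strictly larger for $p^+$ than for $p$, and strictly
smaller for $p^-$. By the majorization criterion, rational probability vectors
$q^\pm$ close enough to $p^\pm$ satisfy $q^+\rleq p\rleq q^-$. Hence
$H_\alpha(q^+)\leq h(p)\leq H_\alpha(q^-)$. Since $H_\alpha$ is continuous on
vectors with $d$ positive entries, letting $q^\pm\to p$ gives $h(p)=H_\alpha(p)$.
\end{proof}

\section{Sufficient conditions for the parameters}
\label{sec:sufficient}

In this section, we define the parameter set and show that its members give
conditional entropies. Put
\begin{equation}
 \omega(\alpha):=\frac\alpha{1-\alpha},\qquad
 \omega(1):=+\infty,\qquad\omega(+\infty):=-1,
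\end{equation}
and read $1/t$ as $0$ when $t=\pm\infty$.

\begin{definition}
\label{def:D}
The set $\D$ consists of the pairs $(t,\tau)$, with $t\in[-\infty,+\infty]$ and
$\tau$ a Borel probability measure on $[0,+\infty]$, for which one of the
following holds:
\begin{enumerate}[(a)]
\item $t\leq0$ and $\supp\tau\subseteq[0,1]$;
\item $t>0$, $\supp\tau\subseteq[0,1]$, and $\int\omega\,\dd\tau\leq1/t$;
\item $t<0$, $\supp\tau\subseteq[0,1]\cup\{\alpha_*\}$ for some
$\alpha_*\in(1,+\infty]$, and $\int\omega\,\dd\tau\leq1/t$.
\end{enumerate}
\end{definition}

In (b) and (c), the function $\omega$ is bounded below on $\supp\tau$. The
integral condition therefore implies that $\omega$ is integrable and that
$\tau(\{1\})=0$. The part of $\D$ with $t\in\R\setminus\{0\}$ is thus the set
$\D_{\rm bulk}$ of~\cite{rht}, and the part with $t=-\infty$ is their
$\D_{-\infty}$. For $t=+\infty$, the only measure allowed is $\tau=\delta_0$.

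\begin{lemma}
\label{lem:merge}
The function $H_{t,\tau}$ is a conditional entropy if and only if
\begin{equation}
\label{eq:merge}
 M_t\big(w;(h_\tau(p^{(i)}))_i\big)\leq h_\tau(\bar p),
 \qquad \bar p:=\sum_iw_ip^{(i)},
\end{equation}
for all weights $w$ and all probability vectors $p^{(i)}$ on a common alphabet.
\end{lemma}
\begin{proof}
By~\eqref{eq:as-means}, all axioms except Axiom~\ref{ax:mono} hold for every
$(t,\tau)$. Inequality~\eqref{eq:merge} is Axiom~\ref{ax:mono} for the map that
discards $Y$. For a general stochastic map, $Q_{X|y'}$ is the mixture of the
vectors $P_{X|y}$ with weights $\Pr[Y=y\,|\,Y'=y']$. Apply~\eqref{eq:merge} to
each of these mixtures, take the mean $M_t$ over $y'$, and use~\eqref{eq:stages}.
\end{proof}

\begin{proposition}
\label{prop:sufficient}
If $(t,\tau)\in\D$, then $H_{t,\tau}$ is a conditional entropy.
\end{proposition}

\begin{proof}
We verify~\eqref{eq:merge}. For a single order $\alpha\in[0,+\infty]$ we have
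\begin{equation}
\label{eq:arimoto}
 M_{1/\omega(\alpha)}\big(w;(H_\alpha(p^{(i)}))_i\big)\leq H_\alpha(\bar p),
\end{equation}
where $1/\omega(0)=+\infty$. Indeed, for $\alpha\neq0,1$ we have
$2^{H_\alpha(p)/\omega(\alpha)}=\|p\|_\alpha$, which by Minkowski's inequality is
concave in $p$ for $\alpha<1$ and convex for $\alpha>1$. For $\alpha=0$,
\eqref{eq:arimoto} holds because mixing cannot shrink the support. For $\alpha=1$
it is the concavity of the Shannon entropy.

If $\alpha\leq1$, then $1/\omega(\alpha)\geq0$, so~\eqref{eq:arimoto} implies that
$H_\alpha$ is concave. In case (a), $h_\tau$ is therefore concave,
and~\eqref{eq:merge} follows from $M_t\leq M_0$.

For (b) and (c) we use Gibbs' variational formula. With
$D(q\|w)=\sum_iq_i\log(q_i/w_i)$, it states that $M_s(w;a)$ is the maximum (if
$s>0$) or the minimum (if $s<0$) of
\begin{equation}
\label{eq:gibbs}
 \sum_iq_ia_i-\frac1sD(q\|w)
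\end{equation}
over probability vectors $q$. This is clear for $s=\pm\infty$. For finite $s$ it
holds because~\eqref{eq:gibbs} equals $M_s(w;a)-\frac1sD(q\|q^*)$, where
$q^*_i\propto w_i2^{sa_i}$. Hence~\eqref{eq:arimoto} says that
\begin{equation}
\label{eq:linear}
 \sum_iq_iH_\alpha(p^{(i)})-\omega(\alpha)D(q\|w)\leq H_\alpha(\bar p)
\end{equation}
holds for \emph{every} $q$ if $\alpha<1$, and for \emph{some} $q$ if $\alpha>1$.
In case (b) take any $q$, and in case (c) take a $q$ that works for $\alpha_*$.
Then~\eqref{eq:linear} holds for $\tau$-almost every $\alpha$. Integrating and
using $\int\omega\,\dd\tau\leq1/t$, we obtain
\begin{equation}
 \sum_iq_ih_\tau(p^{(i)})-\frac1tD(q\|w)\leq h_\tau(\bar p)
\end{equation}
for every $q$ in case (b), and for some $q$ in case (c). By the variational
formula with $s=t$, this is~\eqref{eq:merge}.
\end{proof}

\section{Necessary conditions for the parameters}
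\label{sec:necessary}

In this section, we prove the converse of Proposition~\ref{prop:sufficient}.

\medskip
\noindent\textbf{Proof idea.}
As in~\cite[Section~V]{rht}, we use vectors made of a few flat blocks, so that
different blocks dominate at different orders $\alpha$. Instead of perturbing one
such vector, we add two of them and keep only the terms of~\eqref{eq:merge} that
are proportional to the logarithm of the dimension. On this scale the R\'enyi
entropies are bounded uniformly in $\alpha$, so no estimate near $\alpha=1$ is
needed.

\subsection{Test vectors}

Let $n$ be an integer that tends to infinity. For $m,k\geq0$, let $b(m,k)$ be the
vector of total mass $2^{-mn}$ spread evenly over the outcomes
$1,\dots,\lceil2^{kn}\rceil$. Vectors are added entrywise, and
$\hat x:=x/\|x\|_1$. For a vector $x$ depending on $n$, we write
\begin{equation}
 \phi_x(\alpha):=\lim_{n\to\infty}\frac1nH_\alpha(\hat x),\qquad
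 \eta(x):=\lim_{n\to\infty}\frac1nh_\tau(\hat x).
\end{equation}
Rescaling $x$, even by a factor that depends on $n$, changes neither limit.

\begin{lemma}
\label{lem:blocks}
Let $x=\sum_{j=1}^rb(m_j,k_j)$, where $m_1=0$, and $k_j=k_1$ whenever $m_j=0$.
With the convention $\infty\cdot0=0$,
\begin{equation}
\label{eq:profile}
 \phi_x(\alpha)=
 \begin{cases}
  \max_j\big(k_j-\omega(\alpha)m_j\big),&\alpha\leq1,\\
  \min_j\big(k_j-\omega(\alpha)m_j\big),&\alpha>1,
 \end{cases}
 \qquad\text{and}\qquad\eta(x)=\int\phi_x\,\dd\tau .
\end{equation}
\end{lemma}
\begin{proof}
Write $b_j=b(m_j,k_j)$. We have $1\leq\|x\|_1\leq r$, and
$\max_jb_j\leq x\leq r\max_jb_j$ entrywise. For finite $\alpha\neq1$, the sum
$\sum_i\hat x(i)^\alpha$ over the support therefore agrees, up to a factor bounded
above and below independently of $n$, with
\begin{equation}
 \max_j\sum_{i:\,b_j(i)>0}b_j(i)^\alpha
 =\max_j\,\lceil2^{k_jn}\rceil^{1-\alpha}\,2^{-\alpha m_jn}.
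\end{equation}
In the same sense, the largest entry of $\hat x$ agrees with
$\max_j2^{-(k_j+m_j)n}$. This proves the formula for $\alpha\neq1$. Next, $\hat x$
is a mixture of $r$ uniform distributions, so its Shannon entropy is within
$\log r$ of the average of their entropies. The terms with $m_j>0$ have vanishing
weight, so $\phi_x(1)=k_1$, as claimed. Finally,
$0\leq\frac1nH_\alpha(\hat x)\leq1+\max_jk_j$, and the formula for $\eta$ follows
by bounded convergence.
\end{proof}

\subsection{The three tests}

\begin{proposition}
\label{prop:necessary}
If $H_{t,\tau}$ is a conditional entropy, then $(t,\tau)\in\D$.
\end{proposition}

\begin{proof}
In each test, Lemma~\ref{lem:blocks} applies to $x$, to $x+y$, and to a multiple
of $y$, and we have $\|y\|_1/\|x\|_1=2^{-sn+o(n)}$ with $s\in\{0,1\}$.
Apply~\eqref{eq:merge} to $\hat x$ and $\hat y$ with weights proportional to
$\|x\|_1$ and $\|y\|_1$, and divide by $n$. A sum of two positive terms is within a
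factor $2$ of the larger one, so in the limit we get
\begin{equation}
\label{eq:test}
 \eta(x+y)\geq
 \begin{cases}
  \max\{\eta(x),\,\eta(y)-s/t\},&t>0,\\
  \min\{\eta(x),\,\eta(y)-s/t\},&t<0.
 \end{cases}
\end{equation}
This includes $t=\pm\infty$.

\medskip
\noindent\textbf{Test 1: Positive $t$.}
Take $x=b(0,0)$ and $y=b(1,L)=2^{-n}b(0,L)$ with $L>0$, so that $s=1$ and
$\phi_y=L$. The function $\phi_{x+y}$ equals $\max\{0,L-\omega\}$ on $[0,1]$ and
vanishes on $(1,+\infty]$. By~\eqref{eq:test},
\begin{equation}
 \frac1t\geq\eta(y)-\eta(x+y)
 =\int_{[0,1]}\min\{L,\omega\}\,\dd\tau+L\,\tau\big((1,+\infty]\big).
\end{equation}
Letting $L\to\infty$ gives condition (b), by monotone convergence.

\medskip
\noindent\textbf{Test 2: Negative $t$, the support.}
Suppose that $\supp\tau$ contains points $1<\alpha_1<\alpha_2\leq+\infty$. Choose
$c$ and $k$ with $|\omega(\alpha_2)|<c<|\omega(\alpha_1)|<k/2$, and take
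\begin{equation}
 x=b(0,k)+b(2,0),\qquad y=b(0,k)+b(1,c),
\end{equation}
so that $s=0$. On $[0,1]$ we have $\phi_x=\phi_y=\phi_{x+y}=k$. On $(1,+\infty]$,
\begin{equation}
 \phi_x=\min\{k,2|\omega|\},\qquad\phi_y=\min\{k,c+|\omega|\},\qquad
 \phi_{x+y}=\min\{\phi_x,\phi_y\}.
\end{equation}
Now $\phi_y<\phi_x$ near $\alpha_1$ and $\phi_x<\phi_y$ near $\alpha_2$, and both
neighbourhoods have positive measure. Hence $\eta(x+y)<\min\{\eta(x),\eta(y)\}$,
contradicting~\eqref{eq:test}. So $\supp\tau$ has at most one point above $1$. If
it has none, condition (a) holds.

\medskip
\noindent\textbf{Test 3: Negative $t$, the integral.}
Suppose that $\alpha_*$ is the only point of $\supp\tau$ above $1$, so that
$\tau(\{\alpha_*\})>0$. Put $\gamma=-\omega(\alpha_*)>0$, choose $L>k>2\gamma$, and
take
\begin{equation}
 x=b(0,k)+b(1,L),\qquad y=b(1,L)+b(2,0)=2^{-n}\big(b(0,L)+b(1,0)\big).
\end{equation}
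Here $s=1$, and~\eqref{eq:profile} gives the following values.
\begin{equation}
 \begin{array}{c|ccc}
  &\phi_x&\phi_y&\phi_{x+y}\\\hline
  \text{on }[0,1]&\max\{k,L-\omega\}&L&\max\{k,L-\omega\}\\
  \text{at }\alpha_*&k&\gamma&2\gamma
 \end{array}
\end{equation}
In particular $\eta(x+y)<\eta(x)$, so~\eqref{eq:test} forces
\begin{equation}
 \frac1t\geq\eta(y)-\eta(x+y)
 =\int_{[0,1]}\min\{L-k,\omega\}\,\dd\tau+\omega(\alpha_*)\,\tau(\{\alpha_*\}).
\end{equation}
Letting $L\to\infty$ gives condition (c).

\medskip
Finally, let $t=0$. Then~\eqref{eq:merge} also holds for every $t'<0$, since
$M_{t'}\leq M_0$. If $\supp\tau$ had a point $\alpha_*>1$, Tests~2 and~3 would give
$\omega(\alpha_*)\leq\int\omega\,\dd\tau\leq1/t'$ for all $t'<0$. This fails as
$t'\uparrow0$, so condition (a) holds.
\end{proof}

\section{The set of conditional entropies}
\label{sec:conditional}

In this section, we apply the lemmas of Section~\ref{sec:extreme} a second time,
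now in setting (C), and obtain the theorem.

\subsection{The general form of conditional entropies}

\begin{theorem}[General form of conditional entropies]
\label{th:main}
A function $\HH$ is a conditional entropy if and only if there is a Borel
probability measure $\nu$ on $\D$ such that, for every joint distribution $P$,
\begin{equation}
\label{eq:main}
 \HH(P)=\int_\D H_{t,\tau}(P)\,\dd\nu(t,\tau).
\end{equation}
Here $\D$ is compact and metrizable for the topology of $[-\infty,+\infty]$ and
weak convergence of $\tau$. The measure $\nu$ can be chosen so that its part at
$t=0$ is concentrated on the pairs $(0,\delta_\alpha)$ with $\alpha\in[0,1]$.
\end{theorem}

With this choice, \eqref{eq:main} is a mixture of precisely the four families
in~\cite[Theorem~VII.1]{rht}: $H_{t,\tau}$ with $(t,\tau)\in\D_{\rm bulk}$,
$H_{-\infty,\tau}$ with $\tau\in\D_{-\infty}$, $H_{0,\delta_\alpha}$ with
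$\alpha\in[0,1]$, and $H_{+\infty,\delta_0}$.

\begin{proof}
The axioms are preserved by averaging, so Proposition~\ref{prop:sufficient} shows
that~\eqref{eq:main} defines a conditional entropy. We prove the converse in two
steps.

\medskip
\noindent\textbf{Step 1: The extreme points.}
Let $\HH$ be an extreme conditional entropy. Random permutations of $X$ are
available in (C), so the restriction of $\HH$ to trivial side information is an
entropy. By Proposition~\ref{prop:entropies}, it equals some $h_\tau$. For
$\mu\in\cL_\R$, set
\begin{equation}
 P_\mu:=\bigoplus_k\mu(k)\,u^k,\qquad M(\mu):=\HH(P_\mu).
\end{equation}
In a weighted sum, two copies of $u^k$ can be aligned by a conditional permutation
and merged by a map on $Y$. A random splitting undoes the merger, so $\HH$ is
unchanged. In particular, $M(\sum_iw_i\mu_i)=\HH(\bigoplus_iw_iP_{\mu_i})$, and
Lemma~\ref{lem:subst} gives property (ii) of Lemma~\ref{lem:mean}. Property (i)
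holds because a shift multiplies $P_\mu$ by $u$. Let $t$ be the order given by
Lemma~\ref{lem:mean}.

Now let $P$ be any joint distribution. An embedding and a conditional permutation
turn it into $\bigoplus_yP_Y(y)P_{X|y}$. Put $k_y=\lceil h_\tau(P_{X|y})\rceil$ and
$\mu=\sum_yP_Y(y)\delta_{k_y}$. Replacing each $P_{X|y}$ by $u^{k_y}$ and using
Lemma~\ref{lem:subst}, we get $M(\mu)-\HH(P)\in[0,1]$. By~\eqref{eq:as-means}, also
$M_t(\mu)-H_{t,\tau}(P)\in[0,1]$. Hence
\begin{equation}
 |\HH(P)-H_{t,\tau}(P)|\leq2 .
\end{equation}
Applying this to $P^{\otimes n}$ and letting $n\to\infty$ gives $\HH=H_{t,\tau}$. By
Proposition~\ref{prop:necessary}, $(t,\tau)\in\D$.

\medskip
\noindent\textbf{Step 2: The mixture.}
The space of all pairs $(t,\tau)$ is compact and metrizable. The map
$(t,\tau)\mapsto H_{t,\tau}(P)$ is continuous on it, because $H_\alpha(p)$ is
continuous in $\alpha$, while $M_t(w;a)$ is continuous in $t$ and $1$-Lipschitz in
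$a$ for the maximum norm. By Propositions~\ref{prop:sufficient}
and~\ref{prop:necessary}, $\D$ is the set of pairs with $H_{t,\tau}\in K$, so it is
closed. Lemma~\ref{lem:KM} with $\Theta=\D$ now gives~\eqref{eq:main} for every
conditional entropy.

Lastly, $H_{0,\tau}=\int H_{0,\delta_\alpha}\,\dd\tau(\alpha)$. We may therefore
replace the part of $\nu$ at $t=0$ by the image of the measure
$\int_{\{t=0\}}\tau\,\dd\nu(t,\tau)$ on $[0,1]$ under
$\alpha\mapsto(0,\delta_\alpha)$.
\end{proof}

\subsection{Related arguments in the literature}

The theorem and the set $\D$ are due to Rubboli, Haapasalo and
Tomamichel~\cite{rht}. From their proof we have kept the reduction of monotonicity
to an inequality for mixtures of columns, the use of Minkowski's inequality, and
the idea of testing on block vectors. Inequality~\eqref{eq:arimoto} is the familiar
statement that conditioning does not increase Arimoto's entropy~\cite{arimoto}. The
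variational formula takes the place of the discretisation of $\tau$
in~\cite[Section~IV]{rht}, and the three tests take the place of the derivative
calculations in~\cite[Section~V]{rht}. The longer route of~\cite{rht} also yields a
criterion for large-sample conversion. That is a separate result, which we neither
use nor reprove.

Haapasalo~\cite{haapasalo} showed that extreme additive monotones on a broad class
of preordered semirings come from homomorphisms or derivations, and Roy~\cite{roy}
described the extreme quantum R\'enyi divergences by their values on direct sums.
These are the closest results to Lemma~\ref{lem:subst} that we know. Both obtain
the form of an extreme point from an integral representation that depends
on~\cite{fritz}. Here the order is reversed: the extreme points are found first, and
the representation follows.

The two steps of Lemma~\ref{lem:subst} adapt older devices. The first is a version
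of a classical description of extreme positive functionals on ordered vector spaces
and groups~\cite{bonsall,goodearl}; extreme states have also been used to prove
Positivstellens\"atze~\cite{bss}. The second, expanding a high power of a sum, is
standard in the theory of asymptotic spectra~\cite{strassen}. Lemma~\ref{lem:mean}
is a relative of the Kolmogorov--Nagumo--de~Finetti theorem on quasi-arithmetic
means (see~\cite{hlp}), and reducing a lottery to its best and worst outcomes is the
usual device of expected utility theory~\cite{vnm}. We carry out this reduction by a
random walk so that the minimum and the maximum are covered as well. Finally,
Leinster~\cite[Ch.~7]{leinster} characterises the exponentials of the R\'enyi
entropies by axioms that include continuity and a substitution property, and Aubrun
and Nechita~\cite{an} use tensor powers to characterise the $\ell_p$ norms.

\end{document}
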